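\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\minC}{\Orb^{G_\C}_{\min}}
\newcommand{\ming}{\Orb^{G_\C}_{\min,\g}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\begin{document}

\title[Smallest nilpotent orbits with real points]{Smallest nilpotent orbits with real points: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

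\begin{abstract}
Let $\g$ be a non-compact real form of a complex simple Lie algebra. Okuda proved that there is a smallest non-zero complex nilpotent orbit meeting $\g$, identified it, and described its real points. We derive these results from one limit and one explicit rotation in the highest restricted root space. The existence of the smallest orbit and the description of its real points need no conjugacy theorem for $\mathfrak{sl}_2$-triples, no Kostant--Sekiguchi correspondence and no classification.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\g$ be a non-compact real Lie algebra whose complexification $\g_\C$ is simple, and put $G=\Int\g\subset G_\C=\Int\g_\C$. A \emph{real orbit} is a $G$-orbit in $\g$, and a \emph{complex orbit} is a $G_\C$-orbit in $\g_\C$. Orbits of either kind are ordered by inclusion of closures. Fix a Cartan decomposition $\g=\fk+\fp$, a maximal abelian subspace $\fa$ of $\fp$, and a positive system of restricted roots. Write $\lambda$ for the highest restricted root and $\g_\lambda$ for its root space.

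The purpose of this paper is to give a simpler proof of the following theorem of Okuda, together with the three companion theorems of his paper \cite{Ok}. We keep his numbering.

\begin{thm}\label{thm:main}
For a non-zero complex nilpotent orbit $\Orb$ meeting $\g$, the following are equivalent:
\begin{enumerate}
\item $\Orb$ is minimal among such orbits in the closure ordering.
\item $\Orb$ has the least dimension among such orbits.
\item $\Orb$ contains $\g_\lambda\setminus\{0\}$.
\end{enumerate}
Exactly one orbit has these properties.
\end{thm}

Call this orbit $\ming$. The second theorem compares it with the minimal nilpotent orbit $\minC$, the orbit of a highest root vector of $\g_\C$. Simple roots are numbered as in \cite{Bou}.

\begin{thm}\label{thm:diagram}
{\rm(1)} The following are equivalent:
\begin{enumerate}
\item $\ming\neq\minC$.
\item $\minC$ does not meet $\g$.
\item $\dim\g_\lambda\geq2$.
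\item Some black node of the Satake diagram of $\g$ is adjacent to the added node of the extended Dynkin diagram.
\item Up to isomorphism, $\g$ appears in Table \ref{tab:orbits}.
\end{enumerate}
{\rm(2)} In these cases Table \ref{tab:orbits} gives the dimension and the weighted Dynkin diagram of $\ming$.
\end{thm}

\begin{table}[ht]
\caption{The orbit $\ming$ when it differs from $\minC$.}\label{tab:orbits}
\begin{tabular}{lll}
\toprule
$\g$ & dimension & non-zero weights\\
\midrule
$\mathfrak{su}^*(2k)$, $k\geq3$ & $8k-8$ & $1$ on $\alpha_2$ and $\alpha_{2k-2}$\\
$\mathfrak{su}^*(4)$ & $8$ & $2$ on $\alpha_2$\\
$\mathfrak{so}(n-1,1)$, $n\geq5$ & $2n-4$ & $2$ on $\alpha_1$\\
$\mathfrak{sp}(p,q)$, $p,q\geq1$, $p+q\geq3$ & $4(p+q)-2$ & $1$ on $\alpha_2$\\
$\mathfrak{sp}(1,1)$ & $6$ & $2$ on $\alpha_2$\\
$\mathfrak{e}_{6(-26)}$ & $32$ & $1$ on $\alpha_1$ and $\alpha_6$\\
$\mathfrak{f}_{4(-20)}$ & $22$ & $1$ on $\alpha_4$\\
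\bottomrule
\end{tabular}
\end{table}

The last two theorems describe $\ming\cap\g$. Recall that $(\g,\fk)$ is \emph{of Hermitian type} if $\fk$ has non-zero center.

\begin{thm}\label{thm:real}
For a non-zero real nilpotent orbit $\Orb^G$, the following are equivalent:
\begin{enumerate}
\item $\Orb^G$ is minimal among such orbits in the closure ordering.
\item $\Orb^G$ has the least dimension among such orbits.
\item $\Orb^G\subset\ming$.
\item $\Orb^G$ is a real form of $\ming$.
\end{enumerate}
When they hold, $\dim_\R\Orb^G=\dim_\C\ming$.
\end{thm}

\begin{thm}\label{thm:number}
The number of orbits satisfying the conditions of Theorem \ref{thm:real} is two if $(\g,\fk)$ is of Hermitian type, and one otherwise.
\end{thm}

These results are used in the study of representations of smallest Gelfand--Kirillov dimension; see \cite{HKM,KO,Ok2}.

As in \cite[Section 3]{Ok}, Theorem \ref{thm:main} is proved in two steps: every non-zero real nilpotent orbit degenerates into $\g_\lambda\setminus\{0\}$, and this set lies in one complex orbit. Okuda obtains the first step by maximizing over the roots that occur in an orbit closure, with the help of a lemma on brackets of root vectors. He obtains the second from Malcev's conjugacy theorem. Here the first step is a single limit, and the second is a rotation given by an explicit formula.

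The rotation lies in the real group $G$, so the same two steps also lead quickly to Theorem \ref{thm:number}. The proof of that theorem in \cite[Section 6]{Ok} uses theorems of Kostant and Mostow, a reduction to real rank one, the component group of $Z_K(\fa)$ and the classification of real forms. A short proof of its analogue for $\fp_\C$ is due to Kobayashi and Oshima \cite[Proposition 2.2]{KO}, but passing from it to $\g$ requires the Kostant--Sekiguchi correspondence. We use none of these results.

For Theorem \ref{thm:diagram} we use the Dynkin--Kostant classification and the tables of real forms, in terms of which it is stated. The equivalence of (ii) and (v) was announced by Brylinski \cite{Br}. The proofs in \cite[Section 4]{Ok} and, for $\fp_\C$, in Panyushev \cite[Section 4]{Pa} rest on a general criterion for a nilpotent orbit to meet $\g$ or $\fp_\C$. That criterion is not needed here.

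\begin{rem}
The individual devices are classical; what we contribute is the shorter route through them. The limit in Lemma \ref{lem:limit} is the usual highest weight degeneration, which appears in \cite[Section 4.3]{CM} and \cite{Ok}. Our version is closest to the one for $\fp_\C$ in \cite[Proposition 2.2]{KO}. The scaling argument before it is the standard first step towards the Jacobson--Morozov theorem. Transitivity on spheres in restricted root spaces is due to Kostant \cite{Ko}, and bracket computations of the kind used in Lemma \ref{lem:rotation} go back at least to Lepowsky \cite{Le}. The averaging in Section \ref{sec:number} is borrowed from the theory of invariant convex cones \cite{Vi}. The description of $\ming$ by the coroot of $\lambda$ is Okuda's.
\end{rem}

Section \ref{sec:prelim} collects the textbook facts that we use, and Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:real}. The two parts of Theorem \ref{thm:diagram} occupy Sections \ref{sec:forms} and \ref{sec:diagram}. Section \ref{sec:number}, which is independent of those two sections, proves Theorem \ref{thm:number}.

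\section{Preliminary results}\label{sec:prelim}

\subsection{The highest restricted root}\label{subsec:roots}

Let $\theta$ be the Cartan involution and $B$ the Killing form, and let $\langle\ ,\ \rangle$ be the inner product on roots induced by $B$. Write $\Sigma\supset\Sigma^+$ for the restricted roots and the positive ones. Then
\[
\g=\g_0\oplus\bigoplus_{\xi\in\Sigma}\g_\xi,\qquad \g_0\cap\fp=\fa,\qquad \theta\g_\xi=\g_{-\xi}.
\]
Let $\pi\colon\g\to\g_\lambda$ be the projection given by this decomposition.

Extend $\fa$ to a Cartan subalgebra of $\g$, choose positive roots of $\g_\C$ compatibly with $\Sigma^+$, and let $\phi$ be the highest root. Every weight of $\g_\C$ is obtained from $\phi$ by subtracting simple roots. Restricting to $\fa$, we see that $\lambda=\phi|_\fa$ and that every element of $\Sigma\cup\{0\}$ is obtained from $\lambda$ by subtracting elements of $\Sigma^+$. Fix $H\in\fa$ on which all of $\Sigma^+$ is positive. Then
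\begin{equation}\label{eq:top}
\xi(H)<\lambda(H)\qquad\text{for all }\xi\in\Sigma\cup\{0\},\ \xi\neq\lambda.
\end{equation}
Hence $[\g_\xi,\g_\lambda]=0$ for $\xi\in\Sigma^+$, and in particular $\g_\lambda$ is abelian. Like all restricted root vectors, its elements are nilpotent.

The coroot $A_\lambda\in\fa$ is defined by $B(A,A_\lambda)=2\lambda(A)/\langle\lambda,\lambda\rangle$ for $A\in\fa$; it satisfies $\lambda(A_\lambda)=2$. Give $\g_\lambda$ the Euclidean norm $|X|^2=-\frac12\langle\lambda,\lambda\rangle B(\theta X,X)$. Then
\begin{equation}\label{eq:coroot}
[\theta X,X]=|X|^2A_\lambda\qquad(X\in\g_\lambda).
\end{equation}
Indeed, both sides lie in $\g_0\cap\fp=\fa$, and both have Killing product $-\lambda(A)B(\theta X,X)$ with each $A\in\fa$.

\subsection{Complex orbits and their real points}

Closures are taken in the usual topology. For complex orbits they agree with Zariski closures. The following holds for any action of an algebraic group on a variety.

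\begin{fact}[{\cite[Proposition 1.8]{Bo}}]\label{fact:boundary}
A complex orbit is smooth and locally closed, and its boundary is a union of orbits of smaller dimension.
\end{fact}

Nothing more is needed for Theorem \ref{thm:main}. For real orbits we also use the next standard lemma.

\begin{lem}\label{lem:open}
Let $X\in\g$ and $\Orb=G_\C X$. Then $GX$ is open in $\Orb\cap\g$, so it does not meet the closure of any other real orbit in $\Orb$. Moreover $GX$ is a real form of $\Orb$, that is, its tangent spaces are real forms of those of $\Orb$. In particular $\dim_\R GX=\dim_\C\Orb$.
\end{lem}

\begin{proof}
Complex conjugation with respect to $\g$ is a smooth involution of $\Orb$. Its fixed set $\Orb\cap\g$ is therefore a submanifold, with tangent space $[\g_\C,Y]\cap\g=[\g,Y]$ at a point $Y$. This is the tangent space of $GY$, and it is a real form of $[\g_\C,Y]=T_Y\Orb$.
\end{proof}

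\subsection{Weighted Dynkin diagrams}

The following is used only for Theorem \ref{thm:diagram}.

\begin{fact}[{\cite[Chapter 3 and Section 4.1]{CM}}]\label{fact:DK}
Let $\Orb$ be a non-zero complex nilpotent orbit. The Cartan subalgebra of $\g_\C$ contains a unique dominant element $H_\Orb$ belonging to an $\mathfrak{sl}_2$-triple $(H_\Orb,X,Y)$ with $X\in\Orb$. The values of the simple roots on $H_\Orb$, called the weighted Dynkin diagram, determine $\Orb$. If $d_j$ is the multiplicity of the eigenvalue $j$ of $\ad H_\Orb$, then $\dim\Orb=\dim\g_\C-d_0-d_1$.
\end{fact}

For $\Orb=\minC$, the element $H_\Orb$ is the coroot $H_\phi$ of $\phi$.

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:real}}\label{sec:main}

Fix a unit vector $E\in\g_\lambda$, and put $\Orb_\pm=G\cdot(\pm E)$. The proofs rest on two lemmas.

\begin{lem}\label{lem:limit}
Let $X\in\g$ be non-zero and nilpotent. Then $GX$ spans $\g$, and $\pi(GX)\subset\overline{GX}$. Consequently $\overline{GX}$ meets $\g_\lambda\setminus\{0\}$.
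\end{lem}

\begin{lem}\label{lem:rotation}
We have $\g_\lambda\setminus\{0\}\subset\Orb_+\cup\Orb_-\subset G_\C E$. If $\dim\g_\lambda\geq2$, then $\Orb_+=\Orb_-$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
The span of $GX$ is a non-zero ideal, hence is $\g$. If $Y$ commutes with $X$, then $\ad X\ad Y$ is nilpotent, so $B(X,Y)=0$. Thus $X\in(\Ker\ad X)^\perp=[\g,X]$. Writing $X=[W,X]$, we get $\exp(s\ad W)X=e^sX$, so $GX$ is stable under positive scalars. For $X'\in GX$, \eqref{eq:top} now gives
\[
\pi(X')=\lim_{t\to\infty}e^{-t\lambda(H)}\exp(t\ad H)X'\in\overline{GX}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rotation}]
The element $\exp(z\ad A_\lambda)$ acts on $\g_\lambda$ by $e^{2z}$. So $G$ realizes every positive scalar on $\g_\lambda$, and $G_\C$ realizes $-1$. This settles the case $\dim\g_\lambda=1$.

Otherwise, let $E'\in\g_\lambda$ be any unit vector orthogonal to $E$. Polarizing \eqref{eq:coroot} gives $[\theta E,E']=-[\theta E',E]$; call this element $Z$. Since $\ad E$ and $\ad E'$ commute,
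\[
[Z,E]=[[\theta E,E],E']=2E',\qquad [Z,E']=-[[\theta E',E'],E]=-2E.
\]
Hence
\[
\exp(t\ad Z)E=(\cos2t)E+(\sin2t)E'.
\]
As $E'$ and $t$ vary we obtain every unit vector, so $\g_\lambda\setminus\{0\}\subset\Orb_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:rotation}, the nilpotent orbit $G_\C E$ is the unique orbit satisfying (iii). Let $\Orb$ be any other non-zero complex nilpotent orbit meeting $\g$. By Lemma \ref{lem:limit}, $\overline\Orb$ meets $\g_\lambda\setminus\{0\}$ and so contains $G_\C E$. By Fact \ref{fact:boundary}, $\dim G_\C E<\dim\Orb$. Thus each of (i) and (ii) holds for $G_\C E$ and for no other orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Lemma \ref{lem:open} and Theorem \ref{thm:main} give the equivalence of (ii), (iii) and (iv), and the equality of dimensions.

By Lemmas \ref{lem:limit} and \ref{lem:rotation}, the closure of $\Orb^G$ contains $\Orb_+$ or $\Orb_-$. So (i) forces $\Orb^G$ to be $\Orb_+$ or $\Orb_-$, which gives (iii). Conversely, assume (iii), and let $\Orb'$ be a non-zero real orbit in the closure of $\Orb^G$. Then $G_\C\Orb'$ lies in the closure of $\ming$, hence equals $\ming$ by Theorem \ref{thm:main}. Lemma \ref{lem:open} gives $\Orb'=\Orb^G$, which proves (i).
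\end{proof}

The proof also shows that
\begin{equation}\label{eq:realpoints}
\ming\cap\g=\Orb_+\cup\Orb_-.
\end{equation}

\section{The minimal complex orbit and real forms}\label{sec:forms}

By \eqref{eq:coroot}, $(A_\lambda,E,-\theta E)$ is an $\mathfrak{sl}_2$-triple. The element $A_\lambda$ is dominant: if $\langle\lambda,\xi\rangle<0$ for some $\xi\in\Sigma^+$, the reflection of $\lambda$ in $\xi$ would violate \eqref{eq:top}. Therefore
\begin{equation}\label{eq:char}
H_\Orb=A_\lambda\qquad\text{for }\Orb=\ming.
\end{equation}
Recall that a simple root $\alpha$ is black when $\alpha|_\fa=0$, and is adjacent to the added node when $\langle\alpha,\phi\rangle\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:diagram} {\rm(1)}]
Since $\minC$ has the least dimension among all non-zero complex nilpotent orbits \cite[Section 4.3]{CM}, Theorem \ref{thm:main} gives (i)$\Leftrightarrow$(ii).

(i)$\Rightarrow$(iii). If $\dim\g_\lambda=1$, then $\C E$ is the root space of $\phi$, so $E\in\minC$.

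(iii)$\Rightarrow$(iv). There is a root $\beta\neq\phi$ with $\beta|_\fa=\lambda$. A non-zero root vector for $\beta$ is obtained from a highest root vector $e_\phi$ by successive brackets with root vectors for $-\gamma_1,\dots,-\gamma_s$, where the $\gamma_i$ are simple and $s\geq1$. The restrictions $\gamma_i|_\fa$ lie in $\Sigma^+\cup\{0\}$ and sum to zero, so $\gamma_1$ is black. The first bracket is non-zero, and $e_\phi$ is a highest weight vector for the $\mathfrak{sl}_2$ attached to $\gamma_1$. Hence $\langle\gamma_1,\phi\rangle\neq0$.

(iv)$\Rightarrow$(i). For a node $\alpha$ as in (iv) we have $\alpha(A_\lambda)=0\neq\alpha(H_\phi)$. By \eqref{eq:char}, the two orbits have different diagrams.

(iv)$\Leftrightarrow$(v). Table \ref{tab:satake} includes every non-compact real form with a black node; the data come from the tables of \cite{Ar} and \cite{Bou}. Condition (iv) says that a node of the second column is missing from the last. This happens exactly for the algebras of Table \ref{tab:orbits}, where $\mathfrak{so}(5,1)\simeq\mathfrak{su}^*(4)$.
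\end{proof}

\begin{table}[ht]
\caption{Neighbors of the added node, and white nodes.}\label{tab:satake}
\small
\begin{tabular}{llll}
\toprule
type & neighbors & $\g$ & white nodes\\
\midrule
$A_l$ & $1,l$ & $\mathfrak{su}^*(2k)$, $k\geq2$ & $2,4,\dots,2k-2$\\
 & & $\mathfrak{su}(p,q)$, $1\leq p\leq q$ & $1,\dots,p$; $q,\dots,l$\\
$B_{l\geq2}$, $D_{l\geq4}$ & $2$ & $\mathfrak{so}(q,p)$, $1\leq p\leq q-3$ & $1,\dots,p$\\
 & & $\mathfrak{so}^*(2l)$ & even nodes and $l$\\
$C_{l\geq2}$ & $1$ & $\mathfrak{sp}(p,q)$, $1\leq p\leq q$ & $2,4,\dots,2p$\\
$E_6$ & $2$ & $\mathfrak{e}_{6(-14)}$ & $1,2,6$\\
 & & $\mathfrak{e}_{6(-26)}$ & $1,6$\\
$E_7$ & $1$ & $\mathfrak{e}_{7(-5)}$ & $1,3,4,6$\\
 & & $\mathfrak{e}_{7(-25)}$ & $1,6,7$\\
$E_8$ & $8$ & $\mathfrak{e}_{8(-24)}$ & $1,6,7,8$\\
$F_4$ & $1$ & $\mathfrak{f}_{4(-20)}$ & $4$\\
\bottomrule
\end{tabular}
\end{table}

\section{The weighted Dynkin diagram of $\ming$}\label{sec:diagram}

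Both the diagram and the dimension can be read from the restricted roots. By \eqref{eq:char}, the weight on a simple root $\alpha$ is $\alpha|_\fa(A_\lambda)$. The eigenvalues of $\ad A_\lambda$ are integers, and $d_j=d_{-j}$. Since $A_\lambda$ is dominant, Section \ref{subsec:roots} shows that the largest is $\lambda(A_\lambda)=2$. So Fact \ref{fact:DK} gives
\begin{equation}\label{eq:dim}
\dim_\C\ming=d_1+2d_2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:diagram} {\rm(2)}]
We take the restricted roots and their multiplicities from \cite{Ar}. In each case the white nodes, in increasing order, restrict to the simple restricted roots in their standard order. The black nodes have weight $0$.

For $\mathfrak{su}^*(2k)$, $\mathfrak{so}(n-1,1)$ and $\mathfrak{e}_{6(-26)}$, the system $\Sigma$ has type $A_r$ and constant multiplicity $m$, with $(r,m)=(k-1,4)$, $(1,n-2)$ and $(2,8)$ respectively. Here $\lambda=e_1-e_{r+1}$. So the white nodes have weights $(1,0,\dots,0,1)$, or the single weight $2$ if $r=1$. Also $d_1=2(r-1)m$ and $d_2=m$, so \eqref{eq:dim} gives dimension $2rm$.

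For $\mathfrak{sp}(p,q)$ with $p\leq q$, the system $\Sigma$ has rank $p$, and the roots $e_i\pm e_j$, $e_i$, $2e_i$ have multiplicities $4$, $4(q-p)$, $3$. For $\mathfrak{f}_{4(-20)}$ it has rank one, and $e_1$, $2e_1$ have multiplicities $8$, $7$. In both cases $\lambda=2e_1$ and $e_i(A_\lambda)=\delta_{i1}$. So the white nodes have weights $(1,0,\dots,0)$, except for $\mathfrak{sp}(1,1)$, whose simple restricted root $2e_1$ has weight $2$. The pairs $(d_1,d_2)$ are $(8(p-1)+4(q-p),3)$ and $(8,7)$, which give dimensions $4(p+q)-2$ and $22$.
\end{proof}

\section{The number of real orbits in $\ming$}\label{sec:number}

By \eqref{eq:realpoints}, it remains to show that $\Orb_+\neq\Orb_-$ if and only if $\fk$ has non-zero center. Let $K\subset G$ be the connected compact subgroup with Lie algebra $\fk$, and let $G=KAN$ be the Iwasawa decomposition given by $\Sigma^+$.

\begin{proof}[Proof of Theorem \ref{thm:number}]
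Suppose that $Z\neq0$ is central in $\fk$, so that $K$ fixes $Z$. The group $N$ fixes $E$, and $A$ multiplies it by positive scalars. Hence $B(Z,\Orb_+)=\R_{>0}\,B(Z,E)$. Since $\Orb_+$ spans $\g$, we have $B(Z,E)\neq0$, and therefore $-E\notin\Orb_+$.

Conversely, suppose that $\Orb_+\neq\Orb_-$. Then $\g_\lambda=\R E$ by Lemma \ref{lem:rotation}, and $\overline{\Orb_+}$ misses $\Orb_-\supset\R_{<0}E$ by Lemma \ref{lem:open}. So Lemma \ref{lem:limit} gives $\pi(\Orb_+)\subset\R_{\geq0}E$. As $\pi(E)=E$, the Haar average
\[
Z=\int_K kE\,dk
\]
satisfies $\pi(Z)\neq0$. It commutes with $\fk$, and so does its $\fp$-component $Z'$. Then $B([Z',\fp],\fk)=B(\fp,[Z',\fk])=0$, whence $[Z',\fp]=0$. Thus $Z'$ is central in $\g$ and vanishes, and $Z$ is a non-zero central element of $\fk$.
\end{proof}

\end{document}
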